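\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ph}[1]{\langle #1\rangle}

\title{A short proof of the regularization theorem\\
for almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Abstract. We give an elementary proof of the theorem of Sukhov and
Tumanov that extends a pulled back almost complex structure across
the critical set of a family of pseudo-holomorphic discs. The
Lipschitz estimate comes from an integration over circles, and the
H\"older estimate follows from it.

\section{Introduction}

This paper gives a short proof of the main result of Sukhov and
Tumanov \cite{ST} (Theorem \ref{removal} below). A family of
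pseudo-holomorphic discs $w\mapsto H(z,w)$ supplies coordinates
$(z,w)$ on an almost complex surface wherever $H$ is a local
diffeomorphism. Coupet, Sukhov and Tumanov \cite{CST} used such
coordinates to construct proper discs. The theorem says that under
natural hypotheses the structure, written in these coordinates,
extends across the critical points of $H$, and that the extension is
Lipschitz in $w$ and H\"older in $z$. In \cite{ST} it is applied to
attach discs to real tori.

The paper is arranged as follows. Section 2 collects the classical
facts that we use. In Section 3 we prove the theorem. As in
\cite{ST}, the problem reduces to the regularity of a quotient
$a=g/f$ of two smooth functions, and the difficulty is that the zeros
of $f(z,\cdot)$ may collide as $z$ varies. We simplify three parts of
the argument. First, we obtain the equations for $f$ and $g$ on the
whole bidisc by differentiating a single 1-form. This removes the
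normal coordinates of \cite{ST0}, the question of their dependence on
parameters, and the localization lemma. Second, we bound $a_w$
directly by Stokes' formula (Proposition \ref{gradient}). This
replaces the integral decomposition of the phase of a polynomial and
the estimates built on it in \cite[Sections 3.4--3.5]{ST}. Third, we
deduce the regularity in $z$ from that in $w$ in a few lines, so the
separate analysis in \cite[Section 3.3]{ST} is not needed.

Several ideas are retained from \cite{ST}: the quotient $a$ itself,
the use of the similarity principle \cite{Ve} to factor $f$ and to
show that $|a|<1$, and the use of the Cauchy formula in the
integrable case. We prove these steps in full. The system for $f$ and
$g$ is a form of the normal linearized Cauchy--Riemann equation,
familiar from the work of Gromov \cite{Gr} and of Hofer, Lizan and
Sikorav \cite{HLS}. In Proposition \ref{gradient} we compare a
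polynomial with a monomial on each scale. This device is standard in
the theory of singular integrals; see, for instance, Carbery, Ricci
and Wright \cite{CRW}.

\section{Almost complex structures and the Cauchy--Green integral}

We write $\D_r=\{w\in\C:|w|<r\}$ and $\D=\D_1$, and $J_\st$ stands
for the standard complex structure. Smooth means $C^\infty$. The
H\"older norm $\|\cdot\|_{C^{1/2}}$ includes the sup-norm.

A complex 1-form $\sigma$ has type $(1,0)$ for an almost complex
structure $J$ if $\sigma\circ J=i\sigma$. In real dimension 4, let
$\sigma_1,\sigma_2,\bar\sigma_1,\bar\sigma_2$ be pointwise
independent. Then $\sigma_1,\sigma_2$ have type $(1,0)$ for a unique
$J$, and the matrix of $J$ is a smooth function of their
coefficients. Locally every $J$ arises in this way. Its canonical
orientation is that of
$i\sigma_1\wedge\bar\sigma_1\wedge i\sigma_2\wedge\bar\sigma_2$.
If the forms are smooth, then expanding $d\sigma_j$ in their basis
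gives
\begin{equation}\label{structure}
d\sigma_j=\gamma_{j1}\wedge\sigma_1+\gamma_{j2}\wedge\sigma_2
+\nu_j\,\bar\sigma_1\wedge\bar\sigma_2
\end{equation}
with smooth 1-forms $\gamma_{jk}$ and functions $\nu_j$. For
integrable $J$ we have $\nu_1=\nu_2=0$.

Let $D\subset\C$ be a disc and $u\in L^\infty(D)$. The Cauchy--Green
integral
$$
Tu(w)=\frac1{2\pi i}\iint_D
\frac{u(\tau)\,d\tau\wedge d\bar\tau}{\tau-w}
$$
lies in the Sobolev space $W^{1,2}(D)$ and satisfies
$(Tu)_{\bar w}=u$ and $\|Tu\|_{C^{1/2}(\bar D)}\le c\|u\|_\infty$,
where $c$ depends only on $D$ \cite[Chapter I]{Ve}. We use this only
through the following classical lemma, whose second part is the
similarity principle.

\begin{lemma}\label{similarity}
Let $E\subset D$ be finite, and let $h$ be a bounded $C^1$ function
on $D\setminus E$.
\begin{itemize}
\item[(a)] If $|h_{\bar w}|\le L$, then $h=\phi+s$.
\item[(b)] If $|h_{\bar w}|\le L|h|$, then $h=\phi e^s$.
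\end{itemize}
In both cases $\phi$ is holomorphic in all of $D$, and
$\|s\|_{C^{1/2}(\bar D)}\le cL$.
\end{lemma}

\begin{proof}
Take $s=Tu$, where $u=h_{\bar w}$ in (a), while in (b)
$u=h_{\bar w}/h$, with $u=0$ at the zeros of $h$. Then $\phi=h-s$,
respectively $\phi=he^{-s}$, is bounded and satisfies
$\phi_{\bar w}=0$ weakly in $D\setminus E$. Hence it is holomorphic
there, and the points of $E$ are removable.
\end{proof}

\section{Removing singularities of the pull-back}

Here is the result of Sukhov and Tumanov \cite[Theorem 3.1]{ST}.

\begin{theorem}\label{removal}
Let $(M,J')$ be a smooth almost complex manifold of complex dimension
2, and let $H:\D^2\to M$, $(z,w)\mapsto H(z,w)$, be a smooth map with
critical set $\Sigma$. Assume that
\begin{itemize}
\item[(i)] each map $H(z,\cdot)$, $z\in\D$, is a
$(J_\st,J')$-holomorphic immersion;
\item[(ii)] $\Sigma$ contains none of the discs $\{z\}\times\D$;
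\item[(iii)] off $\Sigma$, the map $H$ takes the orientation of
$J_\st$ to that of $J'$.
\end{itemize}
Then $\Sigma$ meets each disc $\{z\}\times\D$ in a discrete set, and
$J=H^*J'$ extends from $\D^2\setminus\Sigma$ to a continuous almost
complex structure on $\D^2$. For each compact $K\subset\D^2$ there
are $C>0$ and $0<\alpha<1$ such that
$$
|J(z,w)-J(z',w')|\le C\left(|z-z'|^\alpha+|w-w'|\right),
\qquad (z,w),(z',w')\in K.
$$
The extension is smooth when $J'$ is integrable.
\end{theorem}

{\bf Remarks.}

1. Examples in \cite[Section 3.2]{ST} show that (iii) cannot be
dropped and that $J$ need not be $C^1$ in $w$.

2. The proof gives the same local exponent as \cite{ST}, namely
$1/(n+1)$, where $n$ is the local number of zeros of the function
$f(z,\cdot)$ introduced below.

\subsection{Reduction to a linear system}

\begin{proposition}\label{reduction}
Under the hypotheses of Theorem \ref{removal}, there are functions
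$f,g,h_1,h_2,\lambda,\mu\in C^\infty(\D^2)$ such that $|g|\le|f|$,
$\Sigma=\{|f|=|g|\}$, the forms
\begin{equation}\label{forms}
\theta=f\,dz-g\,d\bar z,\qquad \eta=dw-h_1\,dz-h_2\,d\bar z
\end{equation}
have type $(1,0)$ for $J$ off $\Sigma$, and
\begin{equation}\label{system}
f_{\bar w}=\lambda f+\mu\bar g,\qquad
g_{\bar w}=\lambda g+\mu\bar f.
\end{equation}
If $J'$ is integrable, one can take $\mu=0$.
\end{proposition}

\begin{proof}
Regard $H^*TM$ as a complex vector bundle over $\D^2$, with $i$
acting as $J'$. By (i), its section
$e_2=\partial H/\partial(\operatorname{Re}w)$ has no zeros. A
complementary line bundle is trivial because $\D^2$ is contractible,
so there is a smooth frame $e_1,e_2$. Define complex 1-forms
$\theta,\eta$ on $\D^2$ by
$$
dH=\theta\,e_1+\eta\,e_2.
$$
Off $\Sigma$ they have type $(1,0)$ for $J$. By (i), their
restrictions to each disc $\{z\}\times\D$ are $0$ and $dw$, which
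gives (\ref{forms}). Since
$$
\theta\wedge\bar\theta\wedge\eta\wedge\bar\eta
=(|f|^2-|g|^2)\,dz\wedge d\bar z\wedge dw\wedge d\bar w,
$$
we have $\Sigma=\{|f|=|g|\}$, and $|g|\le|f|$ by (iii).

Let $\sigma_1,\sigma_2$ be a local basis of $(1,0)$-forms on $M$.
Then $H^*\sigma_j=\sigma_j(e_1)\theta+\sigma_j(e_2)\eta$, and the
matrix $(\sigma_j(e_k))$ is invertible, also at points of $\Sigma$.
Thus $\theta$ is a combination of $H^*\sigma_1,H^*\sigma_2$ with
smooth coefficients, and (\ref{structure}) yields
$$
d\theta=\gamma_1\wedge\theta+\gamma_2\wedge\eta
+\mu\,\bar\theta\wedge\bar\eta
$$
with smooth $\gamma_1,\gamma_2,\mu$, where $\mu=0$ for integrable
$J'$. This holds locally, hence on $\D^2$ by a partition of unity.
Contract the identity with $X=\partial/\partial\bar w$. Since
$\theta(X)=\bar\theta(X)=\eta(X)=0$ and $\bar\eta(X)=1$, we get
$$
f_{\bar w}\,dz-g_{\bar w}\,d\bar z
=\gamma_1(X)\,\theta+\gamma_2(X)\,\eta-\mu\,\bar\theta.
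$$
The coefficient of $dw$ shows that $\gamma_2(X)=0$. The coefficients
of $dz$ and $d\bar z$ then give (\ref{system}) with
$\lambda=\gamma_1(X)$.
\end{proof}

Where $f\ne0$, put $a=g/f$. Then $|a|\le1$, and (\ref{system}) gives
\begin{equation}\label{eqa}
a_{\bar w}=\mu\,\frac{|f|^2-|g|^2}{f^2}=\mu\,(1-|a|^2)\,\ph f.
\end{equation}
Here, as in \cite{ST}, $\ph x=\bar x/x$ denotes the phase of
$x\in\C\setminus\{0\}$.

\subsection{Extension along the discs}

\begin{proposition}\label{extension}
For each fixed $z\in\D$, the zeros of $f(z,\cdot)$ are isolated, and
$a(z,\cdot)$ extends to a continuous function on $\D$ with $|a|<1$.
Consequently, $g=af$ on $\D^2$ and $\Sigma=\{f=0\}$.
\end{proposition}

\begin{proof}
We omit $z$ from the notation. By (ii), $|g(w_*)|<|f(w_*)|$ for some
$w_*\in\D$. Let $D=\D_\rho$, where $|w_*|<\rho<1$ is arbitrary. We
have $|f_{\bar w}|\le(|\lambda|+|\mu|)|f|$, so by Lemma
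\ref{similarity}(b) the zeros of $f$ are isolated in every such $D$,
hence in $\D$. In particular, only finitely many lie in $D$. By
(\ref{eqa}) and Lemma \ref{similarity}(a), the function $a$ extends
continuously to $D$.

Suppose $|a(w_0)|=1$ for some $w_0\in D$, and put $h=1-a/a(w_0)$.
Then $\operatorname{Re}h\ge0$, $h(w_0)=0$, and $h(w_*)\ne0$. Off the
zeros of $f$,
$$
|h_{\bar w}|=|\mu|(1-|a|^2)\le2|\mu|(1-|a|)\le2|\mu||h|.
$$
By Lemma \ref{similarity}(b), $h(w)=(b+o(1))(w-w_0)^k$ as $w\to w_0$,
with $b\ne0$ and $k\ge1$. This contradicts $\operatorname{Re}h\ge0$
on a ray where $b(w-w_0)^k<0$.
\end{proof}

\subsection{An estimate for the derivative}

The point of the next estimate is that it does not depend on the
position of the zeros of $p$.

\begin{proposition}\label{gradient}
Let $p(w)=\prod_{j=1}^n(w-w_j)$, where $n\ge0$ and
$w_j\in\C\setminus\{0\}$. Let $a$ be a continuous function on
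$\bar\D$ with $|a|\le1$. Suppose that in $\D$, off the zeros of $p$,
it is of class $C^1$ and satisfies
$$
a_{\bar w}=\kappa\,\ph p,\qquad \|\kappa\|_{C^{1/2}(\D)}\le L.
$$
Then $|a_w(0)|\le1+(8n+4)L$.
\end{proposition}

\begin{proof}
Apply Stokes' formula to $a\,w^{-2}dw$ on $\{\varepsilon<|w|<1\}$.
The zeros of $p$ contribute nothing, since $a$ and $a_{\bar w}$ are
bounded. By the first order Taylor expansion of $a$, the integral
over $|w|=\varepsilon$ tends to $2\pi i\,a_w(0)$. Hence
\begin{equation}\label{stokes}
a_w(0)=\frac1{2\pi i}\int_{|w|=1}\frac{a\,dw}{w^2}
-\lim_{\varepsilon\to0}\frac1\pi\int_\varepsilon^1I(r)\,\frac{dr}r,
\qquad
I(r)=\int_0^{2\pi}a_{\bar w}(re^{it})\,e^{-2it}\,dt.
\end{equation}

Fix $0<r<1$ different from all $|w_j|$. In $p$, replace the factor
$w-w_j$ by $w$ if $|w_j|<r$, and by $-w_j$ if $|w_j|>r$. The result
is a monomial $p_r(w)=bw^k$ with $b\ne0$ and $k\ge0$. The phase is
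multiplicative, has modulus 1, and satisfies
$$
|\ph x-\ph y|=\frac{2\,|\operatorname{Im}(\bar x(y-x))|}{|x||y|}
\le\frac{2|x-y|}{|y|}.
$$
Replacing the factors one at a time, we therefore obtain on the
circle $|w|=r$
$$
|\kappa\ph p-\kappa(0)\ph{p_r}|\le Lr^{1/2}+2L\sum_{j=1}^nm_j(r),
\qquad m_j(r)=\min\left(\frac r{|w_j|},\frac{|w_j|}r\right).
$$
The function $\ph{p_r(re^{it})}\,e^{-2it}=\ph b\,e^{-2i(k+1)t}$ has
integral zero over $[0,2\pi]$, because $k+1\ne0$. Thus
$$
|I(r)|\le2\pi L\Big(r^{1/2}+2\sum_{j=1}^nm_j(r)\Big).
$$
Now $\int_0^1r^{1/2}\,dr/r=2$, and $\int_0^\infty m_j(r)\,dr/r=2$
whatever the value of $w_j$. So the second term in the formula
(\ref{stokes}) for $a_w(0)$ has modulus at most $(8n+4)L$. The first
has modulus at most 1.
\end{proof}

\subsection{Proof of Theorem \ref{removal}}

Proposition \ref{extension} proves the assertion about $\Sigma$ and
defines $a$ on all of $\D^2$. Since $|a|<1$, the forms
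$dz-a\,d\bar z$, $\eta$ and their conjugates are independent at every
point. They define an almost complex structure on $\D^2$, which
agrees with $J$ off $\Sigma$ by (\ref{forms}). Its matrix is a smooth
function of $(a,h_1,h_2)\in\D\times\C^2$. Hence it suffices to prove
the stated regularity for $a$. By compactness, it is enough to do so
near an arbitrary point $(z_0,w_0)$.

Translations and dilations of $w$ preserve the form of
(\ref{system}), and the zeros of $f(z_0,\cdot)$ are isolated. So we
may assume that $w_0=0$, that $f,g,\lambda,\mu$ are smooth near
$U\times\bar\D_4$, and that
$$
f(z,w)\ne0\quad\text{for }z\in U,\ 1\le|w|\le4.
$$
Here $U$ is a closed disc centered at $z_0$ of diameter at most 1.
Below, $C$ denotes various positive constants independent of the
points of $U\times\bar\D_4$.

\medskip
{\it Factorization.}
Fix $z\in U$. By Lemma \ref{similarity}(b), $f(z,\cdot)=\phi e^s$ in
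$\D_4$, where $\|s\|_{C^{1/2}(\bar\D_4)}\le C$. Let $p$ be the monic
polynomial with the same zeros as $\phi$, counted with multiplicity.
Its degree $n$ is the winding number of $f(z,\cdot)$ on $|w|=4$, so
it does not depend on $z$. The zeros lie in $\D$, hence
$1\le|p|\le5^n$ on $|w|=4$. The maximum principle for $\phi/p$ and
$p/\phi$ gives $1/C\le|\phi/p|\le C$ in $\D_4$. Put $q=e^s\phi/p$.
By the Cauchy estimate for $(\phi/p)'$,
\begin{equation}\label{factor}
f(z,\cdot)=pq,\qquad |q|\ge1/C,\qquad \|q\|_{C^{1/2}(\D_3)}\le C.
\end{equation}

{\it Regularity in $w$.}
By (\ref{eqa}) and Lemma \ref{similarity}(a), $a(z,\cdot)=\phi_1+s_1$
in $\D_4$, where $\|s_1\|_{C^{1/2}(\bar\D_4)}\le C$. Then
$|\phi_1|\le C$, and the Cauchy estimate gives
$\|a(z,\cdot)\|_{C^{1/2}(\D_3)}\le C$. In view of (\ref{factor}), the
equation (\ref{eqa}) reads
$$
a_{\bar w}=\kappa\,\ph p,\qquad
\kappa=\mu\,(1-|a|^2)\,\ph q,\qquad
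\|\kappa\|_{C^{1/2}(\D_3)}\le C.
$$
Apply Proposition \ref{gradient} to the disc of radius 1 about any
point of $\D_2$ at which $p\ne0$. We obtain
$|a_w|+|a_{\bar w}|\le C$ in $\D_2$ off a finite set. Since
$a(z,\cdot)$ is continuous, it follows that
\begin{equation}\label{lip}
|a(z,w)-a(z,w')|\le C|w-w'|,\qquad z\in U,\quad w,w'\in\D_2.
\end{equation}

{\it Regularity in $z$.}
Let $z,z'\in U$ be distinct, let $w\in\D$, and put
$\delta=|z-z'|^{1/(n+1)}\le1$. The polynomial $p$ associated with $z$
is monic, so by the Cauchy inequality $|p(\tau)|\ge\delta^n$ at some
point $\tau$ with $|\tau-w|=\delta$. Then $\tau\in\D_2$, and
$|f(z,\tau)|\ge\delta^n/C$ by (\ref{factor}). Since $g=af$,
$$
f(z,\tau)\,[a(z,\tau)-a(z',\tau)]
=[g(z,\tau)-g(z',\tau)]-a(z',\tau)\,[f(z,\tau)-f(z',\tau)].
$$
As $f$ and $g$ are smooth and $|a|<1$, the right side has modulus at
most $C|z-z'|=C\delta^{n+1}$. Thus
$|a(z,\tau)-a(z',\tau)|\le C\delta$. Using (\ref{lip}) twice to pass
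from $\tau$ to $w$, we get
$$
|a(z,w)-a(z',w)|\le C\delta=C|z-z'|^{1/(n+1)}.
$$
Together with (\ref{lip}), this shows that $a$ is jointly continuous
and satisfies the required estimate on $U\times\D$ for every
$0<\alpha\le1/(n+1)$.

\medskip
{\it The integrable case.}
Here $\mu=0$, so the continuous function $a(z,\cdot)$ is holomorphic
by (\ref{eqa}). Hence
$$
a(z,w)=\frac1{2\pi i}\int_{|\tau|=2}
\frac{g(z,\tau)}{f(z,\tau)}\,\frac{d\tau}{\tau-w},
\qquad (z,w)\in U\times\D.
$$
Since $f$ does not vanish on the contour, $a$ is smooth in $(z,w)$.
This finishes the proof of Theorem \ref{removal}. \qed

\end{document}
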